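\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Directional Continuous Wavelet Frames are Shearlet Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine all closed matrix groups whose continuous wavelet transform is a frame and resolves the wavefront set. In the plane these are exactly the shearlet groups. In $\R^d$ they arise from left-symmetric algebras with a contracting automorphism, and for $d\ge4$ their shears need not commute. Each of these groups has compactly supported tight wavelets which measure microlocal Sobolev regularity without loss, and each is blind to a hyperplane of directions. We also prove that, in every dimension, only the shearlet groups with parabolic scaling represent a curved edge with optimal sparsity.
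\end{abstract}
\tableofcontents

\section{Introduction}
In this paper we find all dilation groups whose continuous wavelet transform can have the following properties:
\begin{enumerate}
\item[]{\bf directionality.} The size of the coefficients of $f$ reveals the position and the orientation of its singularities.
\item[]{\bf tightness.} The transform is an isometry on $L^2(\R^d)$.
\item[]{\bf locality.} The analyzing functions have compact support.
\item[]{\bf sparsity.} The coefficients of a curved edge are $p$-integrable for the widest possible range of $p$.
\end{enumerate}
The first three requirements go back to Grohs \cite{GrohsTight}. He met them in the plane by splitting the frequencies into two cones and using one shearlet system for each, and he showed that with shearlets the splitting cannot be omitted. One may hope that another group does better. We prove that none does: a directional continuous wavelet frame is necessarily built from shears and anisotropic scalings, and it necessarily misses some directions.

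\noindent{\bf Notation.} Throughout, $d\ge2$, $\xi=(\xi_1,\xi')\in\R\times\R^{d-1}$, $\br\xi=1+|\xi|$, $\Omega=\{\xi:\xi_1\ne0\}$ and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. The signs $\lesssim$ and $\approx$ denote one- and two-sided bounds up to constants. A \emph{direction} is a line $\omega$ through the origin. A distribution $f$ is \emph{regular} at $(t,\omega)$ if, for some $\varphi\in C_c^\infty$ equal to $1$ near $t$, the function $\widehat{\varphi f}$ decreases rapidly in an open double cone around $\omega$. The remaining pairs form the (unsigned) wavefront set. If $\br\xi^\sigma\widehat{\varphi f}$ is square integrable on such a cone, $f$ is \emph{$H^\sigma$-regular} at $(t,\omega)$. We use the elementary properties of these notions freely, see \cite{Hormander}.

\subsection{Wavelet transforms and shearlets}
It is convenient to let the matrices act on frequencies.
\begin{definition}
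A \emph{dilation group} is a closed subgroup $G$ of $GL(d,\R)$, with left Haar measure $dh$. For $\psi\in L^1\cap L^2(\R^d)$, $h\in G$ and $t\in\R^d$ put
$$
\psi_{ht}(x)=|\det h|^{1/2}\psi(h^T(x-t)),\qquad \W f(h,t)=\br{f,\psi_{ht}},\qquad d\mu=|\det h|\,dt\,dh .
$$
We call $\psi$ a \emph{wavelet} if $\|\W f\|_{L^2(\mu)}\approx\|f\|_2$ for $f\in L^2$, and a \emph{tight wavelet} if the two norms are equal.
\end{definition}
We have $\hat\psi_{ht}(\xi)=|\det h|^{-1/2}e^{-2\pi it\cdot\xi}\hat\psi(h^{-1}\xi)$. By Plancherel's theorem the two conditions therefore say that
$$
\Delta(\xi):=\int_G|\hat\psi(h^{-1}\xi)|^2dh
$$
satisfies $\Delta\approx1$, respectively $\Delta=1$, almost everywhere.

A classification should not depend on how the singularities are read off from the coefficients. So we ask for very little.
\begin{definition}\label{def:detect}
Let $w_{jk}:G\times\R^d\to[0,\infty)$, $j,k\in\N$, be arbitrary functions. We say that $f$ \emph{passes the test} $(w_{jk})$ if there is a $j$ such that $w_{jk}|\W f|$ is bounded for every $k$. The transform \emph{detects} the direction $\omega$ if there is a test which is passed by all $f\in L^2$ that are regular at $(0,\omega)$, but not by all $f\in L^2$.
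\end{definition}
In the usual criteria, $j$ labels a neighborhood and $k$ an order of decay. Criteria with one finite order of decay are included too.

\begin{definition}\label{def:type}
A dilation group is \emph{of shearlet type} if, after a linear change of coordinates, it has the form $G=NM$ with $M$ and $N$ as follows.
\begin{enumerate}
\item[(a)] $M$ is a closed group of block diagonal matrices $m=\diag(\chi,A)$ with $\chi\in\R$. It contains an element $g=\diag(\lambda,D)$ such that $1<|\nu|<\lambda$ for all eigenvalues $\nu$ of $D$, and the set $\{m\in M:1\le|\chi|\le\lambda\}$ is compact.
\item[(b)] $N$ is a closed group of unipotent matrices which is normalized by $M$ and acts simply transitively on the affine hyperplane $\xi_1=1$.
\end{enumerate}
The group is \emph{parabolic} if $|\nu|=\lambda^{1/2}$ for all $\nu$.
\end{definition}
Statements about such groups always refer to these coordinates. The classical shearlet transform has $d=2$, $N=\{\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)\}$ and $M=\{\diag(r,r^{1/2}):r>0\}$.

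Resolution of the wavefront set was proved by Cand\`es and Donoho \cite{CDcont} for curvelets, which do not come from a group, by Kutyniok and Labate \cite{KL} for bandlimited shearlets, and by Grohs \cite{GrohsWF} for general shearlets. Fell, F\"uhr and Voigtlaender \cite{FFV} took up the problem for general dilation groups and gave sufficient conditions for groups with an open orbit and compact stabilizers. These were verified in \cite{ADDDF}, under restrictions on the exponents, for the generalized shearlet groups of \cite{FR}, which have commuting shears and diagonal scalings. F\"uhr and Ghandehari \cite{FG} treat finite orders of regularity and compactly supported wavelets. The only general obstruction known to us is that the group must not contain a positive multiple of the identity other than the identity itself \cite{FFV,ADDDF}. Optimal sparsity of parabolic systems was established in \cite{CDtight,GL}, and other scaling laws are examined in \cite{Schaefer}.

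Our main result, Theorem \ref{thm:main}, says that a dilation group has a wavelet detecting more than a null set of directions if and only if it is of shearlet type. Nothing is assumed about the orbits or the connectedness of the group. Theorem \ref{thm:list} describes these groups algebraically. Theorem \ref{thm:sparse} shows that optimal sparsity singles out the parabolic ones.

\section{The classification}
Both directionality and sparsity will be reduced to a statement about limits of matrices. Let $\Pp$ be the set of matrices $P$ of rank one for which
\begin{equation}\label{eq:P}
P=\lim c_nh_n\quad\mbox{with}\quad c_n\in\R,\quad h_n\in G,\quad \|h_n^{-1}\|\to0 ,
\end{equation}
and let $\Lambda(G)$ be the set of their ranges. This is a variant of the limit set of a linear group, cf.\ \cite{Benoist}. The set $\Pp\cup\{0\}$ is closed, and it is stable under products and scalar multiples. In particular $\Lambda(G)$ is a closed set of directions. Our aim is to show that, for a group with a wavelet, $\Lambda(G)$ is a null set unless $G$ is of shearlet type.

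\subsection{Ingredients}
The first three lemmas give the necessity of Definition \ref{def:type}. The next two prepare its sufficiency, and the last one concerns edges.

\begin{lemma}\label{lem:baire}
Every direction detected by a wavelet belongs to $\Lambda(G)$.
\end{lemma}
\begin{proof}
Let $(w_{jk})$ be a test for $\omega$, and let $C_\eps$ be the open double cone of angle $\eps$ around $\omega$. Consider the Hilbert space of pairs $(f_1,f_2)\in L^2\times L^2$ with $f_1=0$ on $\{|x|<\eps\}$ and $\hat f_2=0$ on $C_\eps$. Every sum $f_1+f_2$ is regular at $(0,\omega)$. By Baire's theorem there is a $j$ with which a nonmeager set of pairs passes the test. By the Banach--Steinhaus theorem, $w_{jk}E_\eps$ is then bounded for every $k$, where
$$
E_\eps(h,t)=\|\psi_{ht}\|_{L^2(|x|\ge\eps)}+\|\hat\psi_{ht}\|_{L^2(\R^d\setminus C_\eps)} .
$$
If $\inf E_\eps$ were positive, these $w_{jk}$ would be bounded and all $f\in L^2$ would pass. Hence there are $(h_n,t_n)$ with $E_{1/n}(h_n,t_n)\to0$.

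The mass of $|\psi_{h_nt_n}|^2$ in $\{|x|<1/n\}$ is at most the mass of $|\psi|^2$ in some slab of width $2/(n\|h_n^{-1}\|)$. This mass tends to $\|\psi\|_2^2$, so the widths stay away from zero and $\|h_n^{-1}\|\to0$.

Pass to a subsequence with $h_n/\|h_n\|\to P\neq0$. If $P\eta\notin\omega$, then $h_n\eta\notin C_{1/n}$ for large $n$. By Fatou's lemma $\hat\psi$ vanishes almost everywhere outside the subspace $\{\eta:P\eta\in\omega\}$. This subspace is therefore $\R^d$, and $P$ has range $\omega$.
\end{proof}

For a wavelet $\psi$ the function $\hat\psi$ is continuous. So the set
$$
O=\{\xi:\hat\psi(h^{-1}\xi)\ne0\mbox{ for some }h\in G\}
$$
is open, and its complement is a null set. The conclusion of the next lemma is the $\eps$-stabilizer condition of \cite{LWWW}, see also \cite{Fuehr}. What matters for us is that it holds at \emph{every} point of $O$.

\begin{lemma}\label{lem:rec}
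Every $v\in O$ has an open neighborhood $U$ such that $\{h\in G:hv\in U\}$ is relatively compact in $G$.
\end{lemma}
\begin{proof}
Since $\Delta$ is essentially bounded, Fatou's lemma gives $\Delta(v)<\infty$. Choose $U$, $c>0$ and a compact set $Q\subset G$ of positive measure such that $|\hat\psi(q^{-1}\xi)|\ge c$ for $q\in Q$ and $\xi\in U$. If $hv\in U$, then the integrand of $\Delta(v)$ is at least $c^2$ on $h^{-1}Q$. So only boundedly many of these sets can be pairwise disjoint. If $h_1^{-1}Q,\dots,h_n^{-1}Q$ is a maximal disjoint family, every $h$ with $hv\in U$ lies in one of the sets $QQ^{-1}h_i$.
\end{proof}

The following lemma is the heart of the paper. The idea is to follow the orbit of a dominant eigenvector. This orbit is invariant under a group of scalars, and by Lemma \ref{lem:rec} it cannot be recurrent.

\begin{lemma}\label{lem:rigid}
If $G$ has a wavelet and $\Lambda(G)$ has positive measure, then $G$ is of shearlet type.
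\end{lemma}
\begin{proof}
\emph{Step 1: the scaling matrix.} Choose $z_i\ell_i^T\in\Pp$, $i=1,\dots,d$, such that the $z_i$ form a basis. For any $z\ell^T\in\Pp$ one of the products $(z\ell^T)(z_i\ell_i^T)$ is nonzero, and then $z\ell_i^T\in\Pp$. Hence for one of the $\ell_i$, call it $\ell_0$, the cone
$$
E=\{z:z\ell_0^T\in\Pp\}
$$
has positive measure. Pick $v_0\in E\cap O$ with $\ell_0\cdot v_0\ne0$, and write $v_0\ell_0^T$ as in (\ref{eq:P}). This matrix has one nonzero eigenvalue, which is simple. So for large $n$ the matrix $h_n$ has a simple real dominant eigenvalue, with an eigenvector $v$ so close to $v_0$ that $v\in O$ and $\ell_0\cdot v\ne0$. Moreover $\|h_n^{-1}\|<1$. Put $g=h_n^2$. In suitable coordinates $v=e_1$ and $g=\diag(\lambda,D)$, with $1<|\nu|<\lambda$ for all eigenvalues $\nu$ of $D$.

\emph{Step 2: the orbit of $v$.} Let $\Oo=Gv$, and let $U$ be as in Lemma \ref{lem:rec}. If $k_n\in G$ and $k_nv$ converges to a point of $GU$, then $(k_n)$ is relatively compact and the limit lies in $\Oo$. Therefore
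$$
Z:=\overline\Oo\setminus\Oo=\overline\Oo\setminus GU
$$
is closed and $G$-invariant. As $\lambda^jhv=hg^jv$, both $\Oo$ and $Z$ are also invariant under the scalars $\lambda^j$, $j\in\Z$.

Suppose that $z\in Z$ has first coordinate $c\ne0$. Then $cv=\lim_{j\to\infty}\lambda^{-j}g^jz$ lies in $Z$. It follows that $c\overline\Oo\subset Z\subset\overline\Oo$, and by induction $c^kv\in Z$ for all $k\ge1$. The group $(\R\setminus\{0\})/\lambda^\Z$ is compact, so the numbers $c^k\lambda^j$ with $k\ge1$ and $j\in\Z$ come arbitrarily close to $1$. This gives $v\in Z$, which is absurd. We have shown that $\overline\Oo\cap\Omega\subset\Oo$, and consequently
\begin{equation}\label{eq:proper}
\{h\in G:hv\in C\}\mbox{ is compact for every compact }C\subset\Omega .
\end{equation}

\emph{Step 3: transitivity.} Let $z\in E\cap\Omega$ and $c_nk_n\to z\ell_0^T$ with $k_n\in G$. Then $c_nk_nv\to(\ell_0\cdot v)z$. Replace $c_n$ by a power of $\lambda$ of comparable modulus and pass to a subsequence. We find a nonzero multiple of $z$ in $\overline\Oo\cap\Omega$, hence in $\Oo$. So the orbit of the direction $\R v$ has positive measure. The map $h\mapsto\R hv$ has constant rank, and by Sard's theorem it is a submersion. Its image thus contains a neighborhood of $\R v$. Applying the matrices $g^{-j}$, we see that it contains $\R z$ for every $z\in\Omega$.

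\emph{Step 4: the invariant hyperplane.} Let $h\in G$ have first row $(\chi,b^T)$, and assume first that $\chi\ne0$, that is, $hv\in\Omega$. Then $g^jhg^{-j}v\to\chi v$ as $j\to\infty$, so the matrices $g^jhg^{-j}$, $j\ge0$, are bounded by (\ref{eq:proper}). Their first rows are $(\chi,b^T(D/\lambda)^{-j})$, whence $b=0$. Thus $h$ preserves the hyperplane $\xi_1=0$. For arbitrary $h\in G$, Step 3 provides $k\in G$ with $kv\in\Omega$ and $hkv\in\Omega$. Then $k$ and $hk$ preserve the hyperplane, and so does $h$.

The stabilizer $M$ of $\R v$ is therefore block diagonal. By (\ref{eq:proper}) it satisfies Definition \ref{def:type}(a).

\emph{Step 5: the shears.} Let $\mathfrak g$ and $\mathfrak m$ be the Lie algebras of $G$ and $M$. For $m\in M$ we have $g^jmg^{-j}v=mv$, so $(g^jmg^{-j})_{j\in\Z}$ is bounded. The same holds for all matrices in the linear span of $M$, which contains $\mathfrak m$. Hence conjugation by $g$ has only eigenvalues of modulus one on $\mathfrak m$. The map $X\mapsto(Xe_1)'$ from $\mathfrak g$ to $\R^{d-1}$ is onto by Step 3, has kernel $\mathfrak m$, and intertwines conjugation by $g$ with $D/\lambda$. It follows that it maps the Lie algebra
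$$
\mathfrak n=\{X\in\mathfrak g:g^jXg^{-j}\to0\mbox{ as }j\to\infty\}
$$
bijectively onto $\R^{d-1}$. The boundedness just noted also shows that $M$ normalizes $\mathfrak n$.

The elements of $\mathfrak n$ are nilpotent matrices, so $N=\exp\mathfrak n$ is a closed unipotent group. It preserves the coordinate $\xi_1$. The map $X\mapsto(e^Xe_1)'$ from $\mathfrak n$ to $\R^{d-1}$ is a local diffeomorphism at $0$, and it intertwines two invertible linear maps whose powers tend to zero. It is therefore a bijection. So $N$ acts simply transitively on $\{\xi_1=1\}$, and $G=NM$.
\end{proof}

In the next two lemmas $G$ is of shearlet type. Let $n_s$ be the element of $N$ with $n_se_1=(1,s)$. Every $h\in G$ is uniquely of the form
$$
h=n_sm,\qquad m=\diag(\chi,A)\in M .
$$
We call $s$ the \emph{slope} and $r=|\chi|$ the \emph{frequency} of $h$. Let $dm$ be a left Haar measure on $M$. The shells $\lambda^j\le r<\lambda^{j+1}$ in $M$ are translates of each other, so they have the same finite positive measure.

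\begin{lemma}\label{lem:calc}
There are $\eps\in(0,1)$ and $C_1>0$ such that
\begin{equation}\label{eq:size}
\|n_s^{\pm1}\|\lesssim\br s^{C_1},\qquad\mbox{and}\qquad\|A\|\lesssim r^{1-\eps},\quad\|A^{-1}\|\lesssim r^{-\eps}\quad\mbox{for }r\ge1 .
\end{equation}
With a suitable normalization of $dm$ we have $dh=r^{d-1}|\det A|^{-1}ds\,dm$, and for $\xi\in\Omega$ and Borel functions $u\ge0$,
\begin{equation}\label{eq:orbit}
\int_Gu(h^{-1}\xi)\,dh=\int_M|\xi_1/\chi|^{1-d}\int_{\R^{d-1}}u(\xi_1/\chi,\eta')\,d\eta'\,dm .
\end{equation}
\end{lemma}
\begin{proof}
The map $s\mapsto n_s$ is a diffeomorphism, and $mn_ym^{-1}=n_{Ay/\chi}$. Hence $n_s=g^{-j}n_yg^j$ with $|y|\le1$ and $0\le j\lesssim\log(2+|s|)$, which gives the first bound. The other two follow by writing $m$ as a power of $g$ times an element of a fixed compact set.

The group $N$ is nilpotent, hence unimodular. It acts on $\{\xi_1=1\}$ by volume preserving maps, so $dy$ is its Haar measure. In the coordinates $h=mn_y$ the measure $dm\,dy$ is left invariant, and $s=Ay/\chi$ gives the formula for $dh$. Finally, $m^{-1}\xi\in(\xi_1/\chi)Ne_1$. By unimodularity,
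$\int u(n_y^{-1}m^{-1}\xi)dy=\int u\big((\xi_1/\chi)(1,y)\big)dy$, and (\ref{eq:orbit}) follows.
\end{proof}

In particular, tightness is a condition in one variable:
\begin{equation}\label{eq:rho}
\Delta(\xi)=\int_M\rho(\xi_1/\chi)\,dm,\qquad\rho(y)=|y|^{1-d}\int_{\R^{d-1}}|\hat\psi(y,\eta')|^2d\eta' .
\end{equation}
A Schwartz function $\psi$ has \emph{$K$ vanishing moments} if $\hat\psi(\xi)/\xi_1^K$ is a Schwartz function. For a bounded open set $V\subset\R^{d-1}$ we put
$$
G_V=\{h\in G:s\in V,\ r\ge1\},\qquad\Delta_{V,\sigma}(\xi)=\int_{G_V}r^{2\sigma}|\hat\psi(h^{-1}\xi)|^2dh .
$$
By Lemma \ref{lem:calc}, the set $\{h\in G_V:r\le R\}$ has measure $O(R^d)$.

\begin{lemma}\label{lem:freq}
Let $\sigma_0>0$, and let $K$ be large enough in terms of $G$ and $\sigma_0$. Let $\psi$ be a tight Schwartz wavelet with $K$ vanishing moments, and let $|\sigma|\le\sigma_0$ and $c>0$.
\begin{enumerate}
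\item[(a)] If $|\xi'-\xi_1s|\ge c|\xi|$ for all $s\in V$, then $\Delta_{V,\sigma}(\xi)\lesssim\br\xi^{-2\sigma_0}$, and for every $L\ge0$
$$
|\hat\psi(h^{-1}\xi)|\lesssim r^{L-\eps K}\br\xi^{-L}\qquad(h\in G_V).
$$
\item[(b)] $\Delta_{V,\sigma}(\xi)\lesssim\br\xi^{2\sigma}$ for all $\xi$.
\item[(c)] $0\le1-\Delta_{V,0}(\xi)\lesssim\br\xi^{-2\sigma_0}$ for almost all $\xi$ with $\xi'/\xi_1$ in a given compact subset of $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take $K\ge d$ and write $\eta=h^{-1}\xi$.

(a) We have $\xi_1=\chi\eta_1$ and $(0,\xi'-\xi_1s)=n_s(0,A\eta')$. Hence $|\xi|\lesssim r^{1-\eps}|\eta|$, which gives $|\eta_1|\lesssim r^{-\eps}|\eta|$ and $\br\xi\lesssim r\br\eta$. The pointwise bound now follows from $|\hat\psi(\eta)|\lesssim|\eta_1|^K\br\eta^{-K-L}$. With $L=\sigma_0$ it gives the bound for $\Delta_{V,\sigma}$, provided that $2\eps K>4\sigma_0+d$.

(b) Part (a) applies outside a cone $|\xi'|\le C|\xi_1|$. Inside this cone we use (\ref{eq:orbit}) and $\rho(y)\lesssim|y|^K\br y^{-2K}$. For $K>2\sigma_0$, summation over the shells yields
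$$
\Delta_{V,\sigma}(\xi)\le\int_{r\ge1}r^{2\sigma}\rho(\xi_1/\chi)\,dm\lesssim\br{\xi_1}^{2\sigma}\approx\br\xi^{2\sigma}.
$$

(c) We must bound the integral of $|\hat\psi(\eta)|^2$ over $h\notin G_V$ for large $|\xi|$. Fix $\gamma>0$ with $2C_1\gamma<\eps(1-\gamma)$, and put $T=|\xi|^\gamma$ and $s_1=\xi'/\xi_1$.

Suppose that $|\eta_1|\ge1/T$ and $|\eta|\le T$. Then $r\gtrsim|\xi|^{1-\gamma}$, and $y=\eta'/\eta_1$ satisfies $|y|\le T^2$. The matrix $m'=n_{s_1}^{-1}hn_y$ preserves $\R e_1$, so it lies in $M$, and its frequency is $r$. From $he_1=n_{s_1}m'n_y^{-1}e_1$ and (\ref{eq:size}) we get $|s-s_1|\lesssim r^{-\eps}T^{2C_1}$. This tends to zero, so $h\in G_V$ once $|\xi|$ is large.

For all other $\eta$ we have $|\eta_1|^{1-d}|\hat\psi(\eta)|^2\lesssim T^{-K}|\eta_1|\br\eta^{-d-1}$. By (\ref{eq:orbit}) they contribute $O(T^{-K})$, and it suffices to take $\gamma K\ge2\sigma_0$.
\end{proof}

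A \emph{curved edge} is a function $f=\varphi\mathbf 1_B$, where $B$ is a convex body with smooth boundary of positive Gaussian curvature, and $\varphi\in C_c^\infty$ does not vanish identically on $\partial B$. Let $\phi(\xi)=\max_{x\in B}x\cdot\xi$. This function is smooth away from $0$ and positively homogeneous of degree one, and its Hessian at $\xi$ is positive definite on $\xi^\perp$. The method of stationary phase \cite[Section 7.7]{Hormander} gives
\begin{equation}\label{eq:edge}
\hat f(\xi)=b_+(\xi)e^{-2\pi i\phi(\xi)}+b_-(\xi)e^{2\pi i\phi(-\xi)},\qquad|\xi|\ge1,
\end{equation}
with classical symbols $b_\pm$ of order $-(d+1)/2$. The leading term of $b_+$ is nonzero where $\varphi(\nabla\phi(\xi))\ne0$. Moreover, $\hat f$ and its derivatives decrease rapidly in every closed double cone which contains no normal of $\partial B$ at a point of $\supp\varphi$.

\begin{lemma}\label{lem:corr}
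Let $\beta\in C_c^\infty$ be supported in a sufficiently small ball around a unit vector $e$. For $R\ge1$ define $\hat F_R(\xi)=R^{-d/2}\beta(\xi/R)e^{-2\pi i\phi(\xi)}$, and put $\kappa(x)=\min(x,1/x)^{1/2}$. If $\psi$ is a Schwartz function, then uniformly in $t$ and in $h\in GL(d,\R)$ with singular values $\tau_1\ge\dots\ge\tau_d$,
$$
|\br{F_R,\psi_{ht}}|\lesssim R^{-(d-1)/4}\,\kappa(\tau_1/R)\prod_{i=2}^d\kappa(\tau_i/R^{1/2}).
$$
\end{lemma}
\begin{proof}
Put $\Phi=2\pi(t\cdot\xi-\phi(\xi))$. The claim is equivalent to
\begin{equation}\label{eq:osc}
\Big|\int e^{i\Phi}\beta(\xi/R)\overline{\hat\psi(h^{-1}\xi)}\,d\xi\Big|\lesssim\min(\tau_1,R)\prod_{i=2}^d\min(\tau_i,R^{1/2}).
\end{equation}
Choose an orthonormal basis $(u_i)$ with $|h^{-1}\xi|^2=\sum(\xi\cdot u_i)^2/\tau_i^2$, and let $k$ be the number of indices with $\tau_i\ge R^{1/2}$. If $k\le1$, then (\ref{eq:osc}) follows by taking absolute values.

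Let $k\ge2$. Choose a subspace $Y$ of $\mathrm{span}(u_1,\dots,u_k)\cap e^\perp$ of dimension $k-1$, and a unit vector $u_0\perp Y$ in $\mathrm{span}(u_1,\dots,u_k)$. We integrate first over the slices $\xi=\xi_0+R^{1/2}y$, $y\in Y$. In the variable $y$, the Hessian of $\Phi$ is uniformly definite on the relevant ball, and all higher derivatives are bounded. Every $y$-derivative of the amplitude is bounded by a constant times
$$
a(\xi_0)=\br{\xi_0\cdot u_0/\tau_1}^{-2}\prod_{i>k}\br{\xi_0\cdot u_i/\tau_i}^{-2}.
$$
The operator $(1+|\nabla\Phi|^2)^{-1}(1-i\nabla\Phi\cdot\nabla)$ fixes $e^{i\Phi}$. Integrating by parts with it $k$ times, we gain a factor $\br{\nabla\Phi}^{-k}$. The integral of this factor is $O(1)$, because $y\mapsto\nabla\Phi$ is injective with Jacobian bounded away from zero. So each slice contributes $O(R^{(k-1)/2}a(\xi_0))$. Integration over $\xi_0\in Y^\perp$, $|\xi_0|\lesssim R$, gives (\ref{eq:osc}).
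\end{proof}

\subsection{Main Results}
We begin with directionality. The theorem shows that its weakest form already implies the strongest one, and that tightness and locality then come at no further cost.

\begin{theorem}\label{thm:main}
For a dilation group $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some wavelet, the set of detected directions is not a null set.
\item[(ii)] $G$ is of shearlet type.
\end{enumerate}
In this case the following statements hold. In them $f$ is a tempered distribution, $t_0\in\R^d$ and $\omega=\R(1,s_0)$.
\begin{enumerate}
\item[(a)] For every $K$ there is a tight wavelet in $C_c^\infty(\R^d)$ with $K$ vanishing moments. There is also a tight wavelet with $\hat\psi\in C_c^\infty(\Omega)$.
\item[(b)] Let $\sigma_0$ and $\psi$ be as in Lemma \ref{lem:freq}, let $|\sigma|\le\sigma_0$, and let $f$ belong to $H^{-\sigma_0}$ near $t_0$. Then $f$ is $H^\sigma$-regular at $(t_0,\omega)$ if and only if there are neighborhoods $U$ of $t_0$ and $V$ of $s_0$ with
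\begin{equation}\label{eq:square}
\int_{G_V\times U}r^{2\sigma}|\W f|^2d\mu<\infty .
\end{equation}
\item[(c)] Let $\psi$ be a tight Schwartz wavelet with vanishing moments of all orders. Then $f$ is regular at $(t_0,\omega)$ if and only if there are such neighborhoods with $\sup_{G_V\times U}r^k|\W f|<\infty$ for all $k$.
\item[(d)] For every wavelet, $\W f=0$ whenever $f$ is a bounded function that does not depend on $x_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas \ref{lem:baire} and \ref{lem:rigid} show that (i) implies (ii). Assume (ii). We prove (a)--(d); then (i) follows from (a) and (c).

(a) By (\ref{eq:rho}), a multiple of $\psi$ is tight as soon as $\sum_{j\in\Z}\rho(\lambda^jy)$ is a positive constant for $y\ne0$. We may assume $K\ge d$. Let $\theta\neq0$ be a real even Schwartz function on $\R$ with compactly supported Fourier transform. Then
$$
F(y)=\int_1^\lambda z^{2K-d}\theta(yz)^2dz
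$$
is a nonnegative Schwartz function with compactly supported Fourier transform. By the theorem of Boas and Kac \cite{BK}, every such function of one variable equals $|\hat\psi_1|^2$ for some $\psi_1\in C_c^\infty(\R)$. Take $\psi_2\in C_c^\infty(\R^{d-1})$ with $\|\psi_2\|_2=1$, and put $\hat\psi(\xi)=\xi_1^K\hat\psi_1(\xi_1)\hat\psi_2(\xi')$. Then
$$
\rho(y)=\int_{|y|}^{\lambda|y|}z^{2K-d}\theta(z)^2dz ,
$$
so the sum is constant. For the second assertion take $\hat\psi(\xi)=|\xi_1|^{(d-1)/2}b_1(\xi_1)b_2(\xi')$, where $b_1\in C_c^\infty(\R\setminus\{0\})$ satisfies $\sum_j|b_1(\lambda^jy)|^2=1$ and $0\ne b_2\in C_c^\infty$.

(b) On $G_V$ we have $\|h\|\lesssim r$ and $\|h^{-1}\|\lesssim r^{-\eps}$. So for all $c>0$, $\alpha$ and $k$,
\begin{equation}\label{eq:space}
|\partial^\alpha\psi_{ht}(x)|\lesssim r^{-k}\br{x-t}^{-k}\qquad(h\in G_V,\ |x-t|\ge c).
\end{equation}
Thus a tempered distribution which vanishes near $t_0$ has coefficients $O(r^{-k})$ on $G_V$ for $t$ near $t_0$. We may therefore multiply $f$ by a cutoff function and assume $f\in H^{-\sigma_0}(\R^d)$. By Plancherel's theorem and Lemma \ref{lem:freq}(b),
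\begin{equation}\label{eq:bessel}
\int_{G_V\times\R^d}r^{2\sigma'}|\W u|^2d\mu=\int\Delta_{V,\sigma'}|\hat u|^2d\xi\lesssim\|u\|_{H^{\sigma'}}^2\qquad(|\sigma'|\le\sigma_0).
\end{equation}

Let $f$ be $H^\sigma$-regular at $(t_0,\omega)$. After a further cutoff, $\br\xi^\sigma\hat f$ is square integrable on a double cone around $\omega$. If $V$ is small, Lemma \ref{lem:freq}(a) applies outside this cone. Hence $\int\Delta_{V,\sigma}|\hat f|^2<\infty$, which gives (\ref{eq:square}).

Conversely, assume (\ref{eq:square}) and define $\hat f_1=\Delta_{V,0}\hat f$. For $u\in C_c^\infty$ supported in a fixed, sufficiently small ball around $t_0$ we have
$$
\br{f_1,u}=\int_{G_V\times\R^d}\W f\;\overline{\W u}\,d\mu .
$$
We apply the Cauchy--Schwarz inequality separately for $t\in U$ and $t\notin U$. The first part is $O(\|u\|_{H^{-\sigma}})$ by (\ref{eq:square}) and (\ref{eq:bessel}). For $t\notin U$, (\ref{eq:space}) gives $|\W u|\lesssim r^{-k}\br t^{-k}\|u\|_{H^{-\sigma}}$ for every $k$. Together with (\ref{eq:bessel}) for $f$ and $\sigma'=-\sigma_0$, this shows that the second part is $O(\|u\|_{H^{-\sigma}})$ too. So $f_1$ belongs to $H^\sigma$ near $t_0$. By Lemma \ref{lem:freq}(c), $\br\xi^{\sigma_0}(\hat f-\hat f_1)$ is square integrable on a double cone around $\omega$. Hence $f$ is $H^\sigma$-regular at $(t_0,\omega)$.

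(c) Now (b) holds for every $\sigma_0$. Rapid decay on $G_V\times U$, with $U$ and $V$ open, implies (\ref{eq:square}) for all $\sigma$. So $f$ is $H^\sigma$-regular for all $\sigma$ on one neighborhood of $(t_0,\omega)$, and therefore regular there. Conversely, let $f$ be regular at $(t_0,\omega)$. After a cutoff, $\hat f$ is polynomially bounded and decreases rapidly in a double cone around $\omega$. For small $V$ and $h\in G_V$ we have $|\W f|\lesssim\int|\hat f(\xi)\hat\psi(h^{-1}\xi)|d\xi$. Inside the cone we use $|\hat\psi(h^{-1}\xi)|\lesssim(|\xi|/r)^K$, and outside we use Lemma \ref{lem:freq}(a). Since $K$ is arbitrary, the claim follows.

(d) If $\hat\psi(0,\eta')\ne0$ for some $\eta'$, then $\rho(y)\gtrsim|y|^{1-d}$ near $0$ and the integral (\ref{eq:rho}) diverges. So $\hat\psi$, and with it every $\hat\psi_{ht}$, vanishes on $\xi_1=0$. This means that $\int\psi_{ht}(x_1,x')dx_1=0$ for almost all $x'$.
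\end{proof}

By (d), a straight edge whose normal lies in the hyperplane $\xi_1=0$ has the same coefficients as the zero function. We conclude that \emph{for no dilation group and no wavelet can tests as in Definition \ref{def:detect} characterize the wavefront sets of all $f\in L^2+L^\infty$ in all directions.}

\begin{remark}\label{rem:cone}
The gluing procedure of \cite{GrohsTight} works for every group of shearlet type. Take $\psi\in C_c^\infty$ as in Lemma \ref{lem:freq} and $V=(-3,3)^{d-1}$, and let $\Pi_i$ exchange the coordinates $1$ and $i$. Let $\hat p_i$ be the convolution of the indicator function of $\{|\xi_i|=\max_k|\xi_k|\}$ with a bandlimited Schwartz probability density. Put $\hat q_i=\hat p_i^{1/2}$ and $|\hat\varphi|^2=\sum_i\hat p_i\,(1-\Delta_{V,0}\circ\Pi_i)$. Since $\sum_i\hat p_i=1$,
$$
\|f\|_2^2=\sum_{i=1}^d\int_{G_V\times\R^d}|\br{f,q_i*(\psi_{ht}\circ\Pi_i)}|^2d\mu+\int_{\R^d}|\br{f,\varphi(\cdot-t)}|^2dt .
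$$
Lemma \ref{lem:freq}(c) gives $|\hat\varphi|\lesssim\br\xi^{-\sigma_0}$. The inverse Fourier transforms of $\hat p_i$ and $|\hat\varphi|^2$ have compact support, the latter because $\|h^{-1}\|$ is bounded on $G_V$.
\end{remark}

Next we make the groups explicit. A \emph{left-symmetric algebra} is a vector space with a bilinear product $uv=L_uv$ such that $[L_u,L_v]=L_{uv-vu}$. The relation of these algebras to affine actions is classical, as is the construction from a derivation used in (d) below; see \cite{Burde}. The shears of \cite{FR,ADDDF} correspond to commutative products.

\begin{theorem}\label{thm:list}
The groups $N$ which occur in Definition \ref{def:type} are exactly the groups
$$
N=\exp\Big\{\begin{pmatrix}0&0\\u&L_u\end{pmatrix}:u\in\R^{d-1}\Big\},
$$
where $\R^{d-1}$ is a left-symmetric algebra with an automorphism of spectral radius less than one. A matrix $\diag(\chi,A)$ normalizes $N$ if and only if $A/\chi$ is an automorphism. In particular:
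\begin{enumerate}
\item[(a)] For $d=2$ the groups of shearlet type are, up to conjugation, the closed subgroups of
$$
\Big\{\begin{pmatrix}\pm r&0\\b&\pm r^c\end{pmatrix}:r>0,\ b\in\R\Big\},\qquad0<c<1,
$$
which contain all shears $\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$ and an element with $r\ne1$.
\item[(b)] If $G$ is parabolic, then $N$ consists of the standard shears $n_s=\left(\begin{smallmatrix}1&0\\s&I\end{smallmatrix}\right)$.
\item[(c)] For $d=3$, $N$ is conjugate to the group of standard shears or to the group of unipotent lower triangular Toeplitz matrices.
\item[(d)] Every simply connected Lie group of dimension $d-1$ whose Lie algebra is graded by positive integers occurs as $N$. For instance, the Heisenberg group occurs for $d=4$.
\end{enumerate}
\end{theorem}
\begin{proof}
The group $N$ is connected and unipotent, so $N=\exp\mathfrak n$. By simple transitivity $\mathfrak n$ has the displayed form, with $L_u$ linear in $u$. Matrix multiplication shows that such a space is a Lie algebra exactly if the product is left-symmetric. It also shows that $\diag(\chi,A)$ normalizes it exactly if $\alpha=A/\chi$ satisfies $L_{\alpha u}=\alpha L_u\alpha^{-1}$. Thus $D/\lambda$ is an automorphism of spectral radius less than one. Conversely, given such an automorphism $\alpha$, let $M$ be generated by $g=\diag(\lambda,\lambda\alpha)$ with $\lambda$ large. The last paragraph of the proof of Lemma \ref{lem:rigid} shows that $N$ satisfies Definition \ref{def:type}(b). The group $NM$ is closed, because $h\mapsto he_1$ maps it properly to $\Omega$.

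The product of generalized eigenvectors of $\alpha$ for the eigenvalues $\nu$ and $\nu'$ lies in the generalized eigenspace for $\nu\nu'$. So the product is zero if all eigenvalues have the same modulus. This proves (b) and determines $N$ for $d=2$. In the latter case choose $c$ with $|D|=\lambda^c$. The homomorphism $\log|A|-c\log|\chi|$ is bounded on $M$, hence zero, and (a) follows. For $d=3$ a nonzero product forces real eigenvalues $\nu,\nu^2$. In a suitable eigenbasis the only nonzero product is then $u_1u_1=u_2$, which gives (c). For (d), let $\delta$ be the derivation which acts as $j$ in degree $j$. The product $uv=\delta^{-1}[u,\delta v]$ satisfies $uv-vu=[u,v]$, is left-symmetric, and has the automorphism $e^{-\delta}$.
\end{proof}

We turn to sparsity, which we measure as in coorbit theory \cite{DKST} by
$$
p(f)=\inf\{p>0:\W f\in L^p(\mu)\}.
$$
A coefficient sequence in $\ell^p$ gives an $n$-term error $O(n^{1/2-1/p})$. So the exponent
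$$
p_*=\frac{2(d-1)}{d+1}
$$
corresponds to the rate $n^{-1/(d-1)}$, familiar for $d=2$ from \cite{CDtight,GL}. Isotropic wavelets in the plane have the exponent $1$. Part (b) below says that in the plane \emph{any} improvement on this exponent requires shearlets.

\begin{theorem}\label{thm:sparse}
Let $G$ be a dilation group, $\psi$ a tight Schwartz wavelet and $f=\varphi\mathbf 1_B$ a curved edge.
\begin{enumerate}
\item[(a)] We have $p(f)\ge p_*$.
\item[(b)] If $p(f)<2d/(d+2)$, then $G$ is of shearlet type.
\item[(c)] If $p(f)=p_*$, then $G$ is parabolic.
\item[(d)] Conversely, let $G$ be parabolic and $\hat\psi\in C_c^\infty(\Omega)$, and suppose that the normals of $\partial B$ at points of $\supp\varphi$ lie in $\Omega$. Then $p(f)=p_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e$ belong to the nonempty open set of unit vectors with $\varphi(\nabla\phi(e))\ne0$. Take $F_R$ from Lemma \ref{lem:corr}, with $\beta\ge0$ nonzero and of small support. In $\br{f,F_R}$ the first term of (\ref{eq:edge}) contributes $(c+o(1))R^{-1/2}$ with $c\ne0$. The second is negligible, because $\phi(\xi)+\phi(-\xi)$ has no critical point. By tightness, for large $R$,
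\begin{equation}\label{eq:lower}
R^{-1/2}\lesssim\int|\W f|\,|\W F_R|\,d\mu .
\end{equation}

Suppose that $\W f\in L^p(\mu)$ with $p<2$, and put $S_R=\sup|\W F_R|$. If $p\ge1$, then H\"older's inequality and $\|\W F_R\|_2\approx1$ bound the integral in (\ref{eq:lower}) by $CS_R^{(2-p)/p}$. If $p\le1$, we use $|\W f|\lesssim|\det h|^{-1/2}$ and $|\W F_R|\lesssim R^{-d/2}|\det h|^{1/2}$. The integrand is then $O(R^{-d/2})$, so the integral is at most $CR^{-d(1-p)/2}S_R^p$. In both cases
\begin{equation}\label{eq:SR}
S_R\gtrsim R^{-q(p)},\qquad q(p)=\begin{cases}\frac d2-\frac{d-1}{2p},&p\le1,\\[2pt] \frac{p}{2(2-p)},&1\le p<2.\end{cases}
\end{equation}
The function $q$ is continuous and strictly increasing, with $q(p_*)=(d-1)/4$ and $q(2d/(d+2))=d/4$.

(a) Lemma \ref{lem:corr} gives $S_R\lesssim R^{-(d-1)/4}$. Hence $p\ge p_*$.

(b) We can take $q(p)=d/4-\delta$ with $\delta>0$. Choose $(h_R,t_R)$ with $|\W F_R(h_R,t_R)|\ge S_R/2$. For $h_R$, the product of the factors $\kappa$ in Lemma \ref{lem:corr} is $\gtrsim R^{\delta-1/4}$. Each factor is at most $1$, so
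$$
\tau_d\gtrsim R^{2\delta},\qquad\tau_2\lesssim R^{1-2\delta},\qquad\tau_1/\tau_2\gtrsim R^{2\delta}.
$$
Along a sequence $R\to\infty$, the matrices $h_R/\|h_R\|$ therefore converge to some $P\in\Pp$. The range of $P$ meets $\supp\beta$. Indeed, otherwise $|h_R^{-1}\xi|\gtrsim R/\tau_2\gtrsim R^{2\delta}$ on $\supp\hat F_R$, and along the sequence $S_R$ would decay faster than any power of $R$, contrary to (\ref{eq:SR}). Since $\supp\beta$ can be arbitrarily small and $\Lambda(G)$ is closed, $\R e\in\Lambda(G)$. So $\Lambda(G)$ has interior points, and Lemma \ref{lem:rigid} applies.

(c) By (b), $G$ is of shearlet type. The hypotheses are invariant under linear changes of coordinates, so we may use those of Definition \ref{def:type}. We repeat the argument with $\supp\beta\subset\Omega$. Now (\ref{eq:SR}) holds for all $p\in(p_*,2)$, and hence
$$
\tau_1=R^{1+o(1)},\qquad\tau_i=R^{1/2+o(1)}\quad(i\ge2).
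$$
The limit $P$ maps the hyperplane $\xi_1=0$ into itself, while its range is not contained in that hyperplane. So $P$ annihilates the hyperplane and $Pe_1\in\Omega$. Consequently the slopes of $h_R$ are bounded and their frequencies tend to infinity. The singular values of $h_R$ are thus comparable to those of a power $g^j$, with $j\to\infty$. Along this sequence both $\|D^j\|$ and $\|D^{-j}\|^{-1}$ equal $\lambda^{j/2+o(j)}$. By the spectral radius formula all eigenvalues of $D$ have modulus $\lambda^{1/2}$.

(d) Let $p>p_*$, so that $\delta=p(d+1)/4-(d-1)/2>0$. Since $G$ is parabolic, we have for all $r>0$
$$
|\det A|\approx r^{(d-1)/2},\qquad\|A\|\lesssim r^{1/2}\br{\log r}^d .
$$
Put $\zeta=he_1=\chi\,(1,s)$, and let $\Gamma(h)$ be the $L^p$ quasinorm of the inverse Fourier transform of $\eta\mapsto\hat f(h\eta)\overline{\hat\psi(\eta)}$. A change of variables and Lemma \ref{lem:calc} give
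\begin{equation}\label{eq:Lp}
\|\W f\|_p^p=\int_G|\det h|^{p/2}\Gamma(h)^pdh\approx\int_M\int_{\R^{d-1}}r^\delta\,\Gamma(h)^p\,d\zeta'\,dm .
\end{equation}
For functions supported in $\supp\hat\psi$, this quasinorm is controlled by a $C^k$ norm with $k>d/p$, and it is unchanged by multiplication with a character. By Theorem \ref{thm:list}(b), on $\supp\hat\psi$ we have
$$
h\eta=\eta_1\zeta+(0,A\eta')=\eta_1\zeta+O(\br\zeta^{2/3}),\qquad|\eta_1|\approx1,\qquad\|h\|\lesssim\br\zeta .
$$
The function $\hat f$ and its derivatives decrease rapidly in a conic neighborhood of $\xi_1=0$. So, for a large constant $C$, we get $\Gamma(h)\lesssim\br\zeta^{-L}$ for every $L$, unless $|s|\le C$ and $r\ge C$. Since $\delta>0$, this part of (\ref{eq:Lp}) is finite.

If $|s|\le C$ and $r\ge C$, we insert (\ref{eq:edge}). All derivatives of $\eta\mapsto b_\pm(h\eta)$ are $O(r^{-(d+1)/2})$. Let $\Phi$ be either of the two phases. For $\eta_1>0$, homogeneity gives
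$$
\Phi(h\eta)-\nabla\Phi(\zeta)\cdot h\eta=\eta_1\big(\Phi(\zeta+z)-\Phi(\zeta)-\nabla\Phi(\zeta)\cdot z\big),\qquad z=(0,A\eta')/\eta_1 .
$$
All $\eta$-derivatives of the right side are $O(\|A\|^2/r)=O(\br{\log r}^{2d})$. The part $\eta_1<0$ is treated in the same way with $-\zeta$. Hence $\Gamma(h)\lesssim r^{-(d+1)/2}\br{\log r}^{C'}$. Here $\zeta'$ ranges over a set of measure $O(r^{d-1})$. So this part of (\ref{eq:Lp}) is at most a constant times $\int_{r\ge1}r^{-\delta}\br{\log r}^{pC'}dm$, which is finite. Together with (a) this proves (d).
\end{proof}

\section{Concluding Remarks}
Neither of our two standing assumptions can be dropped. Without the frame property, any group containing a shearlet group, such as $GL(d,\R)$, would detect directions. Without the group structure, the transforms of Smith \cite{Smith} and of Cand\`es and Donoho \cite{CDcont} treat all directions alike. By Theorem \ref{thm:main}, one has to choose between a single dilation group and a full set of directions.

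We have considered only translations and linear dilations. It would be interesting to know whether modulations, chirps or nonlinear changes of variables produce further examples. We have also not addressed the question raised in \cite{GrohsTight} whether the functions $q_i$ and $\varphi$ of Remark \ref{rem:cone} can themselves be chosen with compact support.

\end{document}
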